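\documentclass[12pt,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Dimension-Dependent Scaling of the Laminar Length in Arrays of Coupled Chaotic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the average laminar length $\langle l\rangle$ between the tangent bifurcation point $\epsilon_t$ and the onset $\epsilon_c$ of phase synchronization, for a $d$-dimensional array of phase equations driven by deterministic chaos. The case $d=0$ covers a single pair of oscillators and every finite network. Near the onset we prove that $\ln\langle l\rangle\simeq C_d(\epsilon_c-\epsilon)^{-(d+2)/4}$, and we express $C_d$ through a minimal space-time volume. The eyelet exponent $1/2$ therefore becomes $3/4$ in a chain and $1$ in a plane. For weak driving we obtain $\ln\langle l\rangle$ to leading order on the whole interval. For $d\le5$ this function starts as $(\epsilon-\epsilon_t)^{(6-d)/4}$, which for $d=0$ is the $3/2$ law of type-I intermittency with noise. No Gaussian approximation is made.
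\end{abstract}

\maketitle

\section{Introduction}

Coupled chaotic oscillators can keep a bounded phase difference while their amplitudes stay irregular. This regime, phase synchronization (PS), occurs in pairs \cite{RPK} and in arrays \cite{Osipov}. Just outside it, long laminar intervals of locking are separated by $2\pi$ slips, and the basic observable is their average length $\langle l\rangle$ as a function of the coupling strength $\epsilon$. Two values of $\epsilon$ are distinguished: the tangent bifurcation point $\epsilon_t$ of the averaged phase equation, and the larger value $\epsilon_c$ at which slips cease.

For a single pair there are two established descriptions. The topological one attributes slips to the collision of two unstable periodic orbits and gives the eyelet law $\ln\langle l\rangle\propto(\epsilon_c-\epsilon)^{-1/2}$ \cite{GOY,Eyelet,Rosa,Lee}. The statistical one replaces the chaotic terms by Gaussian noise. In this way Kim {\it et al.} \cite{Kim} obtained $\ln\langle l\rangle\propto(\epsilon-\epsilon_t)^{3/2}$, the law of type-I intermittency with noise \cite{Eckmann,Kye}, and compared it with simulations of R\"ossler oscillators. Hramov {\it et al.} \cite{Hramov} later argued that both laws describe the same dynamics. These studies rely on approximations and fits, and they treat one phase difference.

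In this paper we keep the fluctuations deterministic and bounded, and we solve the problem for arrays of any dimension $d$. We prove that
\[
\ln\langle l\rangle\simeq C_d\,(\epsilon_c-\epsilon)^{-(d+2)/4}
\]
near $\epsilon_c$, and we identify $C_d$. The mechanism is as follows. With $\delta=\epsilon_c-\epsilon$, a slip needs a time of order $\delta^{-1/2}$, during which the coupling reaches a distance $\delta^{-1/4}$. All the oscillators in this region must follow their fastest orbits together, and the logarithm of the probability of that is proportional to the space-time volume. For weak driving we also find the entire curve between $\epsilon_t$ and $\epsilon_c$. The relation of Ref.~\cite{Kim}, with its coefficient, is one end of the curve for $d=0$.

Section II gives the model and the theorem. Section III shows that a slip is essentially equivalent to an inequality between the drive and a test function. Section IV computes the probability of this inequality and proves the theorem. Sections V and VI contain the discussion and the conclusions.

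\section{Analytic Study of Arrays of Chaotic Oscillators}

In Ref.~\cite{Kim} the phase difference of a pair is reduced to an Adler equation with a fluctuating term. We place one such equation on each site of a graph and couple the neighbors:
\begin{equation}
\dot\phi_x=\omega-\epsilon\sin\phi_x+K\sum_{y\sim x}(\phi_y-\phi_x)+\sigma g_x(t).
\label{model}
\end{equation}
Here $\phi_x$ is measured from a common reference phase and $\omega,K,\sigma>0$. The sites $x=(x',x'')$ belong to the product graph $(\mathbb Z/N\mathbb Z)^d\times\Gamma$, where the cross-section $\Gamma$ is a fixed finite connected graph. A single pair corresponds to $d=0$ and $|\Gamma|=1$.

As in the map model of Ref.~\cite{Eyelet}, the fluctuation is generated by the chaotic amplitude: $g_x(t)=g(T^{\lfloor t\rfloor}\alpha_x)$. We take $T$ to be the full shift on finitely many symbols and $g$ to be H\"older continuous. The initial states $\alpha_x$ are drawn independently from a Gibbs measure $\mu$ with H\"older potential, and $\int g\,d\mu=0$. This covers smooth expanding circle maps and skew tent maps with their natural measures, as well as independent noise with finitely many values.

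We use two standard facts \cite{Bowen,PP}. Below, $[b]$ is the cylinder of a word $b$ of length $|b|$, $\Sigma_j=\sum_{i<j}g\circ T^i$, and $C$ denotes constants that may change from line to line.

(D1) We have $C^{-1}\le\mu[bb']/(\mu[b]\mu[b'])\le C$ and $\mu[b]\ge C^{-|b|}$. The oscillation of $g$ on $[b]$ is exponentially small in $|b|$.

(D2) We have $\int e^{\theta\Sigma_j}d\mu=e^{j\Lambda(\theta)+O(1)}$, uniformly for bounded $\theta$. The function $\Lambda$ is convex and real analytic, and $\Lambda(0)=\Lambda'(0)=0$.

We assume that the diffusion constant $D=\Lambda''(0)$ is positive. Let $g_*=\lim_j j^{-1}\max\Sigma_j$ be the largest time average of $g$. By (D1), $\theta g_*-\ln C\le\Lambda(\theta)\le\theta g_*$ for $\theta\ge0$, and in particular $g_*>0$. Hence
\[
k(\theta)=\theta g_*-\Lambda(\theta)
\]
is concave and bounded on $[0,\infty)$, and rises from $0$ to a limit $\kappa\in(0,\infty)$. For an expanding map in which one periodic orbit maximizes the average of $g$, the variational principle identifies $\kappa$ with the Lyapunov exponent of that orbit. For example, the doubling map with $g=\cos2\pi\alpha$ has $g_*=1$, $D=1/2$ and $\kappa=\ln2$.

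Put
\[
\epsilon_t=\omega,\qquad \epsilon_c=\omega+\sigma g_*,\qquad a=\epsilon/2 .
\]
We assume $\epsilon>\epsilon_t$ and $\sigma\max|g|\le2\omega$. The array starts locked, with $-\pi/2\le\phi_x(0)\le\arcsin(\omega/\epsilon)$. Equation (\ref{model}) obeys the comparison principle, and $-\pi/2$ is a lower barrier, so no phase slips backward. The laminar length $l$ is the first time at which some $\phi_x$ reaches $3\pi/2$.

The answer is expressed through test functions. These are the functions $\psi=w^4$ on $\mathbb R^d\times\mathbb R\ni(X,\tau)$ with $w\ge0$ smooth, compactly supported and not identically zero. The operators $\nabla$ and $\Delta$ act on $X$, and $\int$ is taken over space and time. Define
\begin{equation}
F(\psi)=\int\frac{(\psi_\tau+\Delta\psi)^2}{4\psi}=4\int Q(w)^2,\qquad
Q(w)=ww_\tau+w\Delta w+3|\nabla w|^2,
\label{F}
\end{equation}
and $\lambda(\psi)=F(\psi)/\int\psi$. Further, let
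\begin{align}
V_d&=\inf\{|\supp\psi|:\ \lambda(\psi)\le1\},\qquad
B_d=\inf_\psi\frac{(F(\psi)+\int\psi)^2}{2\int\psi^2},\label{VB}\\
S_d(s)&=\inf_\psi J(\psi,s),\qquad
J(\psi,s)=\sup_{\theta\ge0}\Big[\theta F(\psi)+\theta s\!\int\!\psi-\int\!\Lambda(\theta\psi)\Big].\label{S}
\end{align}
The numbers $V_d$ and $B_d$ depend only on $d$. Finally, for small $\gamma>0$ put
\begin{equation}
n(\gamma)=|\Gamma|\,K^{d/2}(a\gamma)^{-(d+2)/4}.
\label{n}
\end{equation}

\begin{theorem}
Let $\gamma=\epsilon_c-\epsilon$ in (a) and $\gamma=\sigma$ in (b). If $d\ge1$, let $N$ grow so that $N\gamma^{1/4}\to\infty$ and $\ln N=o(n(\gamma))$.

(a) Fix $\sigma$ and suppose that $\max g=g_*$, as happens when $g$ is largest at a fixed point of $T$. Then there is no slip for $\epsilon\ge\epsilon_c$. As $\epsilon\uparrow\epsilon_c$,
\begin{equation}
\ln\langle l\rangle=(1+o(1))\,\kappa V_d\,|\Gamma|\,K^{d/2}\,[a(\epsilon_c-\epsilon)]^{-(d+2)/4},
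\qquad 0<V_d<\infty .
\label{eyelet}
\end{equation}

(b) For any drive as above, fix $s\in(0,g_*)$ and let $\epsilon=\epsilon_t+s\sigma$. As $\sigma\to0$,
\begin{equation}
\ln\langle l\rangle=(1+o(1))\,S_d(s)\,n(\sigma).
\label{weak}
\end{equation}

(c) The function $S_d$ is positive, finite, continuous and nondecreasing on $(0,g_*)$, and
\begin{align}
S_d(s)&=(1+o(1))\,\kappa V_d\,(g_*-s)^{-(d+2)/4}&&(s\uparrow g_*),\label{right}\\
S_d(s)&=(1+o(1))\,(B_d/D)\,s^{(6-d)/4}&&(s\downarrow0,\ d\le5),\label{left}
\end{align}
where $0<B_d<\infty$ for $d\le5$. Moreover $V_0=\pi$ and $B_0=8/3$.
\end{theorem}

\section{Phase Slips and Test Functions}

Given a small scale $\gamma$, set $\beta=\sqrt{a\gamma}$ and $h=\sqrt{\beta/K}$, and introduce
\[
\tau=\beta t,\qquad X=hx',\qquad v=\phi-\pi/2,\qquad u=av/\beta .
\]
Then Eq.~(\ref{model}) becomes
\begin{equation}
u_\tau=\Delta_hu+c(v)u^2+f,\qquad
c(v)=\frac{2(1-\cos v)}{v^2},\qquad f=\frac{\omega-\epsilon+\sigma g_x}{\gamma},
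\label{scaled}
\end{equation}
where $\Delta_h$ is $h^{-2}$ times the graph Laplacian. We always have $c\le1$. Before the first slip, $|v|\le\pi$, so $c\ge4/\pi^2$ and $|u|\le A:=\pi a/\beta$. The level $A$ is of order $h^{-2}$. Since $1-\cos v\le v^2/2$, the initial condition gives
\begin{equation}
u(0)\le-\sqrt{(\epsilon-\omega)/\gamma}.
\label{init}
\end{equation}

We extend $u$ and $f$ periodically to $\mathbb Z^d\times\Gamma$. Because $Nh\to\infty$, the support of any fixed test function eventually fits into one period. With $n=n(\gamma)=|\Gamma|/(\beta h^d)$ we write
\[
(\psi,f)=\frac{h^d}{|\Gamma|}\sum_x\int\psi(hx',\tau)f_x(\tau)\,d\tau
=\frac1n\sum_x\int\psi(hx',\beta t)f_x\,dt .
\]

The next two lemmas are deterministic. Together they show that a slip occurs essentially when $(\psi,f)$ exceeds $F(\psi)$ for some $\psi$. A duality of this kind was found by Baras and Pierre \cite{BP} for the solvability of semilinear equations with nonnegative data. Here we need a lattice version for forcing of both signs, and we need finitely many shapes $\psi$ to suffice.

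\begin{lemma}
Let $\psi$ be a test function supported in $\tau>0$. If no slip occurs before the end of its support, then $(\psi,f)\le F(\psi)+O(h)$. The error is uniform in $f$ and under time translations of $\psi$.
\end{lemma}

{\it Proof.} A nonnegative function with bounded second derivatives satisfies $|\nabla w|^2\le Cw$. It follows that $|Q|\le Cw$, that the fourth spatial derivatives of $w^4$ are at most $Cw^2$, and that within distance $h$ of a point the values of $w$ are at most $C(w+h^2)$. Taylor's formula then gives
\[
\psi_\tau+\Delta_h\psi=w^2q+O(h^6),\qquad q=4Q+O(h^2),
\]
where both terms vanish outside a bounded set. Multiply Eq.~(\ref{scaled}) by $\psi$, sum and integrate by parts, and use $|u|\le A$. This gives
\[
(\psi,f)=(1,\,-w^2qu-cw^4u^2)+O(h^4).
\]
The integrand on the right is at most $q^2/(4c)$. It is positive only where $cw^2|u|<|q|$, which implies $w^2|v|=O(h^2)$. At such a point either $|v|\le h$, and then $c=1-O(h^2)$, or $w^2=O(h)$, and then $q^2=O(h)$. In all cases the integrand is at most $4Q^2+O(h)$. The Riemann sum of $4Q^2$ equals $F(\psi)+O(h)$. $\square$

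\begin{lemma}
Fix $M\ge s>0$ and $\eta>0$. There is a finite set $\mathcal P$ of test functions of integral one with the following property for all small $h$. Let $f$ be spatially periodic, with $|f|\le M$ everywhere and $f=-s$ for $\tau<0$. Let $u$ solve
\begin{equation}
u_\tau=\Delta_hu+u^2+f,\qquad u=-\sqrt s\ \text{ for }\tau\le0 .
\label{quad}
\end{equation}
If $u$ reaches the level $A$, then $(\psi,f)\ge F(\psi)-\eta$ for some translate $\psi$ of a member of $\mathcal P$ by a vector in $h\mathbb Z^d\times\mathbb Z$.
\end{lemma}

{\it Proof. Step 1: the adjoint solution.} Let $\tau_1$ be the first time at which $u$ reaches $A$, and let this happen at the site $x_1$. Until then $-\sqrt M\le u\le A$. On $\mathbb Z^d\times\Gamma$ solve
\[
-p_\tau=\Delta_hp+2up\quad(\tau\le\tau_1),\qquad p_x(\tau_1)=\mathbf 1_{x=x_1},
\]
and set $p=0$ for $\tau>\tau_1$. Then $p\ge0$, and $\sum_xp_x$ is proportional to $e^{2\sqrt s\,\tau}$ for $\tau<0$. Write $\{q\}=\sum_x\int p_xq_x\,d\tau$ and $m=\{1\}$. Since $\frac d{d\tau}\sum pu=\sum p(f-u^2)$, we have
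\begin{equation}
\{f\}-\{u^2\}=A .
\label{adj}
\end{equation}
In particular $\{u^2\}\le Mm$, and hence $\{|u|\}\le\sqrt M\,m$.

{\it Step 2: smoothing.} Let $\rho(z)=\prod_{i=1}^{d+1}(\pi r)^{-1}\operatorname{sech}(z_i/r)$, with $r$ to be chosen. It has integral one, and each of its derivatives is bounded by a multiple of $\rho$. Constants that depend on $r$ and $M$ are denoted by $C_r$. For a lattice function $q$ put $\rho*q(z)=\sum_x\int\rho(z-(hx',\tau))q_x(\tau)\,d\tau$. Define
\[
\Psi=\rho*p+\rho_1,\qquad\rho_1=\rho(\cdot-(hx_1',\tau_1)).
\]
Then $\int\Psi=m+1$, and the derivatives of $\Psi$ up to third order are bounded by $C_r\Psi$. The equation for $p$, together with $|\Delta\rho-\Delta_h\rho|\le C_rh^2\rho$, gives
\[
|\Psi_\tau+\Delta\Psi|\le\rho*[(2|u|+C_rh^2)p]+C_r\rho_1 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
F(\Psi)\le\{u^2\}+C_r(h^2m+1).
\label{FPsi}
\end{equation}

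Next, $(\rho*p,f)=\{\tilde f\}$, where $\tilde f_x(\tau)=(\rho(\cdot-(hx',\tau)),f)$ is the local average of $f$. To compare $\{\tilde f\}$ with $\{f\}$, let $y$ be the bounded solution of $y_\tau=\Delta_hy-y+f-\tilde f$. Differentiating $\sum py$ gives
\begin{equation}
\{f-\tilde f\}=y_{x_1}(\tau_1)+\{(1+2u)y\}.
\label{corr}
\end{equation}
By the local central limit theorem and Scheff\'e's lemma, the normalized Green function of $\partial_\tau-\Delta_h+1$ converges in $L^1$ to
\[
G=e^{-\tau}(4\pi\tau)^{-d/2}e^{-|X|^2/4\tau}\,\mathbf 1_{\tau>0}.
\]
The limit is uniform across $\Gamma$, because the walk on $\Gamma$ runs at rate $h^{-2}$. Thus $\sup|y|\le M\|G-\rho*G\|_1+o(1)$, uniformly in $f$. The norm on the right tends to zero with $r$. Fix $r$ so that $(1+2\sqrt M)\sup|y|\le\eta/5$ for all small $h$.

Equations (\ref{adj})--(\ref{corr}) now yield
\begin{equation}
(\Psi,f)-F(\Psi)\ge A-\frac\eta5m-C_r(h^2m+1)\ge-\frac\eta4\int\Psi
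\label{Psi}
\end{equation}
for small $h$, since $A\to\infty$.

{\it Step 3: localization.} We adapt the IMS localization of Schr\"odinger operators \cite{CFKS}. Take a smooth compactly supported $\chi\ge0$ with $\int\chi^4=1$. Let $\chi_z=R^{-(d+1)/4}\chi((\cdot-z)/R)$ with $R\ge1$, so that $\int\chi_z^4\,dz=1$. Put $W=\Psi^{1/4}$ and $w_z=\chi_zW$. The derivatives of $W$ up to third order are bounded by $C_rW$. Therefore $|Q(W)|\le C_rW^2$ and
\[
|Q(w_z)-\chi_z^2Q(W)|\le C_rR^{-1-(d+1)/2}\,W^2\,\mathbf 1_{\supp\chi_z}.
\]
It follows that $\int F(w_z^4)\,dz\le F(\Psi)+C_rR^{-1}\int\Psi$. Fix $R$ with $C_r/R<\eta/4$. By Eq.~(\ref{Psi}), some $z$ satisfies
\[
(w_z^4,f)\ge F(w_z^4)-\frac\eta2\int w_z^4 .
\]

Normalize this function so that $\int w_z^4=1$, and translate it back by the point of $h\mathbb Z^d\times\mathbb Z$ nearest to $z$. Because $|\nabla\ln W|+|\partial_\tau\ln W|\le C_r$, the result has its support in a fixed ball and its $C^3$ norm below a fixed bound, independently of $h$ and $f$. The set of all such $w$ is totally bounded in $C^2$. On this set $F(w^4)$ and $(w^4,f)$ are Lipschitz in the $C^2$ norm, uniformly in $h$ and $f$. A sufficiently fine finite net in the set provides $\mathcal P$. $\square$

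\section{Result from Large Deviation Theory}

\subsection{The scaling function}

We first prove part (c). The quantities $\lambda$ and $J$ do not change when $\psi$ is multiplied by a constant. The dilation $\psi_b(X,\tau)=\psi(X/b,\tau/b^2)$ multiplies volumes by $b^{d+2}$ and $\lambda$ by $b^{-4}$. Thus
\begin{equation}
|\supp\psi|\ge V_d\,\lambda(\psi)^{-(d+2)/4},
\label{FK}
\end{equation}
and, when $\int\psi=1$,
\begin{equation}
J(\psi_b,s)=b^{d+2}\sup_{\theta\ge0}\Big[\theta\,(b^{-4}\lambda(\psi)+s)-\int\Lambda(\theta\psi)\Big].
\label{dil}
\end{equation}

\begin{lemma}
Let $\psi=w^4$ be a test function.

(i) If $1<\nu<\infty$ and $\nu'=\nu/(\nu-1)>(d+2)/4$, then
\[
\|\psi\|_\nu\le C\Big(F(\psi)+\int\psi\Big),\qquad
\|\psi\|_\nu\le C\lambda(\psi)^{(d+2)/(4\nu')}\int\psi .
\]

(ii) We have $\int|\nabla w|^4\le CF(\psi)$.
\end{lemma}

{\it Proof.} (i) The function $\psi$ is the convolution of the time-reversed kernel $G$ with $\psi-\psi_\tau-\Delta\psi=w^2(w^2-4Q)$. Put $q=2\nu/(\nu+1)$. The condition on $\nu$ is equivalent to $d(q-1)<2$, that is, to $G\in L^q$. The inequalities of Young and H\"older give
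\[
\|\psi\|_\nu\le\|G\|_q\,\|w^2(w^2-4Q)\|_q
\le\|G\|_q\,\|\psi\|_\nu^{1/2}\big(\|\psi\|_1^{1/2}+2F^{1/2}\big).
\]
This is the first bound. Applying it to $\psi_b$ with $b=\lambda^{1/4}$ gives the second.

(ii) The computation is a form of the identity for the dissipation of Fisher information \cite{Villani}, combined with a bound of the type found in Ref.~\cite{LV}. Let $e=\nabla w$, $H=w\nabla^2w$, $Z=H-e\otimes e$ and $P=\frac12\Delta(w^2)$. Then $Q=\frac12(w^2)_\tau+P+2|e|^2$. Integration by parts gives
\[
\int(w^2)_\tau P=0,\qquad\int P^2=\int|H+e\otimes e|^2,\qquad
\int\big(|e|^2P+2H(e,e)\big)=0 .
\]
The last integrand is the divergence of $w|e|^2e$. Adding these identities, we find $\int QP=\int|Z|^2$.

Since $P=\operatorname{tr}Z+2|e|^2$, the third identity also reads
\[
4\int|e|^4=-\int\big(|e|^2\operatorname{tr}Z+2Z(e,e)\big).
\]
Hence $\||e|^2\|_2\le C\|Z\|_2$ and $\|P\|_2\le C\|Z\|_2$. So $\|Z\|_2^2\le C\|Q\|_2\|Z\|_2$, and (ii) follows. $\square$

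By (i) and H\"older's inequality, $|\supp\psi|\,\lambda^{(d+2)/4}$ is bounded below, so $V_d>0$. By dilation, $V_d<\infty$. Taking $\nu=2$ in (i) shows that $B_d>0$ for $d\le5$.

{\it The end $s\uparrow g_*$.} Put $\zeta=g_*-s$ and $b=\zeta^{-1/4}$ in Eq.~(\ref{dil}). Then
\begin{equation}
\zeta^{(d+2)/4}S_d(s)=\inf_{\int\psi=1}\tilde J(\psi),\qquad
\tilde J(\psi)=\sup_{\theta\ge0}\Big[\theta\zeta(\lambda(\psi)-1)+\int k(\theta\psi)\Big].
\label{tJ}
\end{equation}
If $\lambda>1$, then $\tilde J=\infty$. If $\lambda\le1$, then $\tilde J\le\kappa|\supp\psi|$. So the infimum is at most $\kappa V_d$, and $S_d$ is finite.

For the converse, take $\psi=w^4$ with $\int\psi=1$ and $\tilde J\le\kappa V_d+1$. Then $F(\psi)\le1$. The choice $\theta=\zeta^{-1/2}$ gives
\begin{equation}
\int k(\theta\psi)\le\tilde J+\zeta^{1/2}.
\label{kint}
\end{equation}
Concavity gives $k(y)\ge k(1)\min(y,1)$, so $\int\min(\theta\psi,1)\le C$. Fix a large number $L$. Once $\theta\ge e^L$, it follows that $\int_{\psi\le e^{-L}}\psi\le Ce^{-L}$.

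We now remove the low values of $\psi$. Let $Y$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\tilde w=U(w)=w\,Y(2+L^{-1}\ln w^4).
\]
Then $\tilde w^4$ is a test function supported in the set where $\psi\ge e^{-2L}$, and $\int\tilde w^4\ge1-Ce^{-L}$. The chain rule gives
\[
Q(\tilde w)=\frac UwU'\,Q(w)+\Big[UU''+3U'\Big(U'-\frac Uw\Big)\Big]|\nabla w|^2 .
\]
Here $0\le U/w\le1$, while $U'-U/w$ and $wU''$ are $O(1/L)$. By Lemma 3(ii), $F(\tilde w^4)\le1+C/L$, and hence $\lambda(\tilde w^4)\le1+C/L$.

By Eq.~(\ref{FK}), the set where $\psi\ge e^{-2L}$ therefore has volume at least $V_d(1-C/L)$. Equation (\ref{kint}) gives
\[
\tilde J\ge k(\zeta^{-1/2}e^{-2L})\,V_d\,(1-C/L)-\zeta^{1/2},
\]
with $C$ independent of $\psi$, $\zeta$ and $L$. Letting $\zeta\to0$ and then $L\to\infty$ proves Eq.~(\ref{right}).

{\it Positivity and continuity.} Choose $\nu\le2$ in Lemma 3(i). Since $\Lambda(\theta)\le C\theta^\nu$ for $\theta\ge0$, maximizing over $\theta$ gives
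\[
J(\psi,s)\ge C^{-1}s^{\nu'}\lambda(\psi)^{-(d+2)/4}.
\]
As $J=\infty$ for $\lambda>g_*-s$, this shows that $S_d(s)>0$. It also shows that, for $s$ in a compact subinterval of $(0,g_*)$, all near-minimizers have $\lambda\ge\lambda_0>0$. For $s'$ slightly larger than $s$, define $b>1$ by $(1-b^{-4})\lambda_0=s'-s$. Equation (\ref{dil}) gives $S_d(s')\le b^{d+2}S_d(s)$. Since $S_d$ is nondecreasing by its definition, it is continuous.

{\it The end $s\downarrow0$.} Take $b=s^{-1/4}$ and $\theta=s\vartheta$, and write $E=F(\psi)+\int\psi$. Then
\[
s^{-(6-d)/4}S_d(s)=\inf_\psi\sup_{\vartheta\ge0}\Big[\vartheta E-s^{-2}\int\Lambda(s\vartheta\psi)\Big].
\]
For fixed $\psi$ the bracket is concave in $\vartheta$ and tends to $\vartheta E-\frac12D\vartheta^2\int\psi^2$. Its supremum therefore tends to $E^2/(2D\int\psi^2)$, and the upper limit of the left side is at most $B_d/D$.

For the lower limit, normalize $E=1$, so that $\int\psi^2\le1/(2B_d)$. When $d\le5$, Lemma 3(i) applies with $\nu=9/4$ and bounds $\|\psi\|_{9/4}$. We also have $\Lambda(\theta)\le\frac12D\theta^2+C\theta^{9/4}$ for $\theta\ge0$. At $\vartheta=2B_d/D$ the bracket is thus at least $B_d/D-Cs^{1/4}$. This proves Eq.~(\ref{left}).

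{\it The constants for $d=0$.} Put $y=w^2$, so that $F=\int y'^2$ and $\int\psi=\int y^2$. Wirtinger's inequality gives $V_0\ge\pi$, and smooth cutoffs of one arch of $\cos\tau$ approach this value. The sharp inequality $\int y^4\le3^{-1/2}\|y'\|_2\|y\|_2^3$ \cite{Nagy} gives $B_0\ge8/3$, and cutoffs of $\operatorname{sech}\tau$ approach this value. Part (c) is proved.

\subsection{Weak driving}

For every test function $\psi$ supported in $\tau>0$ and every real $\theta$, we have
\begin{equation}
\big\langle e^{n\theta(\psi,g)}\big\rangle=\exp\Big(n\int\Lambda(\theta\psi)+o(n)\Big),
\label{mgf}
\end{equation}
uniformly over translations. To see this, cut the time axis of each site into blocks of $j$ steps. On a block, $\psi$ is constant up to $o(1)$. The sites are independent, and by (D1) the blocks of one site factorize up to a bounded factor per block. By (D2), each block contributes $\exp(j\Lambda(\theta\psi)+O(1))$. Now let $h\to0$ and then $j\to\infty$.

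If $g$ is replaced by zero outside a time interval in $\tau\ge0$, then Eq.~(\ref{mgf}) holds as an upper bound for all translates of $\psi$, because $\Lambda\ge0$.

{\it Lower bound on $\langle l\rangle$.} We prove a form that will be used twice:
\begin{equation}
f\le-s+g_x\ \text{ and }\ u(0)\le-\sqrt s
\quad\Longrightarrow\quad\liminf\frac{\ln\langle l\rangle}{n}\ge S_d(s).
\label{lower}
\end{equation}
Fix $\eta<s/2$ and a time $\tau_*$. Compare $u$ with the solution of Eq.~(\ref{quad}) forced by $-s+g_x\mathbf 1_{[0,\tau_*]}$. Since $c\le1$, a slip before $\tau_*$ forces that solution to reach $A$. By Lemma 2, some translate $\psi$ of a member of $\mathcal P$ then satisfies
\[
(\psi,g\mathbf 1_{[0,\tau_*]})\ge F(\psi)+s-2\eta .
\]
The right side is positive, so the support of $\psi$ meets $[0,\tau_*]$. Modulo the spatial period there are at most $CN^d(\tau_*+1)$ such translates. Applying Chebyshev's exponential inequality and Eq.~(\ref{mgf}) to each of them, we get
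\[
\Pr(\beta l\le\tau_*)\le CN^d(\tau_*+1)\exp\big(-n[S_d(s-2\eta)-\eta]+o(n)\big).
\]
For $\tau_*=\exp(n[S_d(s-2\eta)-2\eta])$ and small $\eta$ this tends to zero, so $\langle l\rangle\ge\tau_*/(2\beta)$. Letting $\eta\to0$ proves Eq.~(\ref{lower}).

In part (b) we have $\gamma=\sigma$ and $f=-s+g_x$. By Eq.~(\ref{init}), both hypotheses of Eq.~(\ref{lower}) hold.

{\it Upper bound on $\langle l\rangle$.} Consider a window of $O(h^{-d})$ sites and $O(1/\beta)$ consecutive steps. Let $\mathcal E$ be a set of symbol patterns in this window, each of which forces $(\psi,f)\ge F(\psi)+\eta$ for a fixed test function $\psi$. We claim that
\begin{equation}
\langle l\rangle\le e^{o(n)}/\Pr(\mathcal E).
\label{trials}
\end{equation}
Repeat the window periodically in time. By Lemma 1, a slip has occurred by the end of the first copy that shows a pattern from $\mathcal E$. By (D1), the conditional probability of such a pattern, given all earlier symbols, is at least $C^{-O(h^{-d})}\Pr(\mathcal E)$. Since $h^{-d}=O(\beta n)$ and $\ln(1/\beta)=o(n)$, the claim follows.

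Now choose $\psi$ with $\int\psi=1$ and $J(\psi,s+3\eta)\le S_d(s+3\eta)+\eta$. The limit in Eq.~(\ref{mgf}) is finite and differentiable in $\theta$. The G\"artner--Ellis theorem \cite{DZ} then gives the large deviation lower bound for $(\psi,g)$, with the Legendre transform of that limit as the rate. In particular,
\[
\Pr\big((\psi,g)>F(\psi)+s+2\eta\big)\ge\exp\big(-nJ(\psi,s+3\eta)-o(n)\big).
\]
Take a window that covers $\supp\psi$ and $\lceil1/\beta\rceil$ further steps. By (D1), its symbols determine $(\psi,g)$ up to $o(1)$. Let $\mathcal E$ consist of the patterns compatible with the event above. Each of them forces $(\psi,f)\ge F(\psi)+\eta$. Equation (\ref{trials}) and the continuity of $S_d$ complete the proof of part (b).

\subsection{Driving of fixed amplitude}

Assume $\max g=g_*$, and let $\delta=\epsilon_c-\epsilon$. Then
\[
\omega-\epsilon+\sigma g_x=\delta-\sigma(g_*-g_x)\le\delta .
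\]
For $\delta\le0$ the level $\phi=\pi/2$ is an upper barrier, and there is no slip.

{\it Lower bound.} Fix $\zeta\in(0,g_*)$, and put $s=g_*-\zeta$ and $\gamma=\delta/\zeta$. For small $\delta>0$ we have $\sigma/\gamma\ge1$. Hence
\[
f=\zeta-\frac\sigma\gamma(g_*-g_x)\le-s+g_x,\qquad
\frac{\epsilon-\omega}\gamma=\frac\sigma\gamma g_*-\zeta\ge s .
\]
So Eq.~(\ref{lower}) applies. Since $n(\gamma)=\zeta^{(d+2)/4}n(\delta)$, it gives
\[
\liminf\frac{\ln\langle l\rangle}{n(\delta)}\ge\zeta^{(d+2)/4}S_d(g_*-\zeta).
\]
By Eq.~(\ref{right}), the right side tends to $\kappa V_d$ as $\zeta\to0$.

{\it Upper bound.} Call a word of length $j$ extremal if its cylinder contains a point with $\Sigma_j=jg_*$. We first show that
\begin{equation}
\mu(\text{extremal words of length }j)\ge C^{-1}e^{-\kappa j}.
\label{ext}
\end{equation}
For $\theta\ge0$ let
\[
\Xi_j=\sum_{|b|=j}\mu[b]\exp\Big(\theta\max_{[b]}(\Sigma_j-jg_*)\Big).
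\]
By (D1), $\Xi_{j+j'}\le C\,\Xi_j\Xi_{j'}$ with $C$ independent of $\theta$. Moreover $j^{-1}\ln\Xi_j\to-k(\theta)\ge-\kappa$. Subadditivity gives $C\,\Xi_j\ge e^{-\kappa j}$ for every $j$. Letting $\theta\to\infty$ proves Eq.~(\ref{ext}).

Now take $\gamma=\delta$, so that $f=1-\sigma(g_*-g_x)/\delta$. Choose $\psi$ with $\lambda(\psi)<1$ and $|\supp\psi|<V_d+\eta$. Cover its support by finitely many boxes whose union has volume less than $V_d+\eta$. At each site these boxes determine a bounded number of intervals of time steps. Prolong each interval by $\lceil\beta^{-1/2}\rceil$ steps, and merge those that overlap. In total there are $O(h^{-d})$ intervals, containing at most $n(V_d+\eta)+o(n)$ steps.

Let $\mathcal E$ be the event that every interval carries an extremal word. By (D1) and Eq.~(\ref{ext}),
\[
\Pr(\mathcal E)\ge\exp\big(-\kappa n(V_d+\eta)-o(n)\big).
\]
On $\mathcal E$, the difference $g_*-g_x$ is exponentially small in $\beta^{-1/2}$ throughout $\supp\psi$, and hence is $o(\delta)$. Therefore $(\psi,f)\to\int\psi>F(\psi)$. Equation (\ref{trials}) gives $\limsup\ln\langle l\rangle/n(\delta)\le\kappa(V_d+\eta)$. This proves part (a) and completes the proof of the theorem. $\square$

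\section{Discussions}

For one pair, Eqs.~(\ref{weak}) and (\ref{left}) give
\[
\ln\langle l\rangle\simeq\frac{8}{3D\sigma^2\sqrt a}\,(\epsilon-\epsilon_t)^{3/2}
\]
when first $\sigma$ and then $(\epsilon-\epsilon_t)/\sigma$ tend to zero. This is the relation of Kim {\it et al.} \cite{Kim}, now derived for a deterministic drive. It cannot hold throughout the interval, because $S_0$ diverges at $g_*$. There Eq.~(\ref{eyelet}) gives $\pi\kappa/\sqrt{a(\epsilon_c-\epsilon)}$, the law predicted in Refs.~\cite{GOY,Eyelet}. The agreement between the two formulas found in Ref.~\cite{Hramov} comes from matching them at an interior point. In our model they are different limits of one function.

The main new result is the case $d\ge1$. The exponents at the two ends are as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & finite network & chain & plane & $d=3$\\
\hline
power of $\epsilon-\epsilon_t$ & $3/2$ & $5/4$ & $1$ & $3/4$\\
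power of $\epsilon_c-\epsilon$ & $-1/2$ & $-3/4$ & $-1$ & $-5/4$\\
\hline
\end{tabular}
\end{center}
The exponent $(6-d)/4$ is known from thermal nucleation near a spinodal \cite{UK} and from thermal depinning in a washboard potential \cite{KJ}. Those theories use unbounded noise and have no finite $\epsilon_c$. To our knowledge, the exponent $(d+2)/4$, its coefficient, and the functions $S_d$ for $d\ge1$ have not been obtained before. The exponent $(d+2)/4$ requires $N^{-4}\ll\epsilon_c-\epsilon\ll1$. If $N$ is held fixed, the theorem applies with $d=0$ and $\Gamma$ equal to the whole array, and the exponent eventually returns to $1/2$.

Escape under chaotic forcing has been studied for systems with finitely many variables. Kifer \cite{Kifer} developed large deviations for slow motion driven by hyperbolic dynamics. Ashwin {\it et al.} \cite{Ashwin} related the escape threshold to ergodic optimization, and Deser {\it et al.} \cite{Deser} derived a Kramers law in the white-noise limit. In our problem the number of oscillators taking part in a slip diverges. The mechanism resembles the rare regions behind Lifshitz tails and the Donsker--Varadhan asymptotics \cite{Lifshitz,DV}. Here the region lies in space-time, and the principal Dirichlet eigenvalue is replaced by the nonlinear quantity $\lambda$.

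The theorem concerns the phase model (\ref{model}), with independent amplitudes and linear coupling between neighbors. It is not a theorem about the R\"ossler equations. It gives the leading term of $\ln\langle l\rangle$ for the first slip in the array, and it does not describe how that slip spreads. For $d\ge1$ the constant $V_d$ is characterized by Eq.~(\ref{VB}), but we have no closed form for it.

\section{Conclusions}

We have derived the average laminar length of a chaotically driven array from a variational problem for the space-time shape of a slip. Near the onset of PS, $\ln\langle l\rangle$ diverges as $(\epsilon_c-\epsilon)^{-(d+2)/4}$. Its coefficient is fixed by the coupling constants, the instability $\kappa$ of the fastest orbits, and a universal volume $V_d$. For weak driving one function $S_d$ describes the whole interval between $\epsilon_t$ and $\epsilon_c$. The $3/2$ law and the classical eyelet law are its two ends in dimension zero, and both exponents change in extended arrays.

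\end{document}
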